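\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}

\newtheorem{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title[Leontief flows and Oda's question]{Leontief Flows and Oda's Question for Toric Varieties with a Split Facet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oda asked whether the multiplication map $H^0(A)\otimes H^0(B)\to H^0(A+B)$ is surjective whenever $A$ is ample and $B$ is nef on a smooth projective toric variety. This is known for surfaces, and for varieties whose primitive collections are all pairwise disjoint. We prove it when only the extremal primitive collections on one facet of the Mori cone are assumed to be pairwise disjoint, with no bound on the dimension or the Picard number. The proof treats a monomial as a flow in a Leontief system and removes one circulation at a time. The general question is not settled here.
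\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex toric variety, and let $A$ and $B$ be nef line bundles on it. We write $\Pic(X)$ additively. The surjectivity of the map
\begin{equation}\label{eq:mult}
H^0(X,A)\otimes H^0(X,B)\longrightarrow H^0(X,A+B)
\end{equation}
has two elementary translations.
\begin{enumerate}
\item In convex geometry, it says that every lattice point in the Minkowski sum of the polytopes of $A$ and $B$ is a sum of one lattice point from each.
\item In the Cox ring, it says that every monomial of degree $A+B$ is divisible by a monomial of degree $B$.
\end{enumerate}
Surjectivity can fail for two nef bundles, already on a surface. In 1997 Oda \cite{Oda} asked whether it always holds when $A$ is ample. We say that $X$ has the \emph{Oda property} if \eqref{eq:mult} is surjective for all ample $A$ and all nef $B$. On such a variety every ample line bundle is normally generated, so every lattice polytope whose normal fan is the fan of $X$ has the integer decomposition property.

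Recall that a \emph{primitive collection} is a minimal set of rays of the fan that does not span a cone. The results closest to ours are the following.

\begin{maintheo}[\cite{Fa}, {\cite[Corollary 4.2]{Ik}}]\label{t:known}
A smooth projective toric variety has the Oda property if it is a surface, or if its primitive collections are pairwise disjoint.
\end{maintheo}

Fakhruddin's theorem on surfaces was extended to singular surfaces by Haase, Nill, Paffenholz and Santos \cite{HNPS}. The varieties with pairwise disjoint primitive collections, treated by Ikeda, are the towers of projective bundles \cite[Corollary 4.4]{Ba}. Curtis, Le and Lowen \cite{CLL} recently gave a new proof in that case, by showing that the corresponding polytopes have quadratic triangulations. Other constructions of unimodular triangulations, each of which yields normally generated line bundles, are collected in \cite{HPPS}. Corey and Payne \cite{CP} have found such triangulations, with computer assistance, for all smooth reflexive polytopes of low dimension.

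In this paper we show that disjointness is needed only for a small part of the primitive collections. Every extremal ray of the Mori cone $\NE(X)$ determines a primitive collection, namely the set of rays whose divisors are positive on it. Call a face of $\NE(X)$ \emph{split} if the collections determined by its extremal rays are pairwise disjoint. A \emph{facet} is a face of codimension one.

\begin{maintheo}\label{t:main}
Let $X$ be a smooth projective toric variety, and suppose that $\NE(X)$ has a split facet $F$. Let $A$ and $B$ be nef line bundles such that $A$ is positive on $F\setminus\{0\}$. Then the map \eqref{eq:mult} is surjective. In particular, $X$ has the Oda property.
\end{maintheo}

No condition is imposed on the extremal rays outside $F$, or on the primitive collections that are not extremal.

\begin{corollary}\label{c:tower}
Let $X=X_m\to X_{m-1}\to\dots\to X_0=\mathrm{pt}$ be a tower of smooth projective toric bundles. Suppose that each fibre is a surface or has a split facet. Then $X$ has the Oda property.
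\end{corollary}

Here is the idea of the proof. Intersecting invariant divisors with the extremal curves of $F$ gives an integer matrix in which each column has at most one positive entry, and that entry is $1$. Such a matrix is a Leontief matrix in the sense of linear programming (see \cite{Ve}). It lets us regard the exponent vector $u$ of a monomial of degree $A+B$ as a flow that is allowed to branch. We decompose this flow as
\begin{equation}\label{eq:dec}
u=(f+r_1+\dots+r_t)+a,
\end{equation}
where the bracket has degree $B$ and $a$ has degree $A$. Let $H$ be the primitive nef class that vanishes on $F$. There are three steps.
\begin{enumerate}
\item A greedy choice gives a flow $f\le u$ without cycles whose degree agrees with $B$ on $F$. The absence of cycles forces this degree to be $B-tH$ with $t\geq0$.
\item While the remainder has degree $A+jH$ with $j>0$, it contains a cycle. Since $A$ is positive on $F$, the remainder can be shrunk to zero one unit at a time through flows. Stopping just before the last cycle disappears, we find a circulation all of whose cycles pass through a single unit.
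\item The polytope of $H$ has integral vertices, and this forces such a circulation to have degree exactly $H$. These circulations are the $r_i$.
\end{enumerate}
The shrinking in the second step is Esparza's criterion for firing a communication-free Petri net \cite{Es}.

\begin{remark}
Towers of projective bundles and all smooth projective toric varieties of Picard number at most three have split facets (Example \ref{ex:small}). We claim no novelty in those cases; see \cite{Ik}. For every Picard number at least three, Example \ref{ex:graph} gives varieties with a split facet that are not toric bundles and whose ray generators do not form a unimodular configuration.
\end{remark}

\begin{remark}
Theorem \ref{t:main} falls short of answering Oda's question. The hypothesis is a real restriction: the del Pezzo surface of degree six, for instance, has no split facet. The proof uses disjointness from its first step on.
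\end{remark}

Section 2 contains the combinatorics of flows. Section 3 collects the facts that we need from toric geometry and treats toric bundles. Section 4 proves Theorem \ref{t:main} and ends with the examples.

\section{Flows in Leontief Systems}

This section does not involve any geometry. Its goal is Proposition \ref{p:feedback}. We write $\N=\{0,1,2,\dots\}$. Inequalities between vectors are meant coordinatewise.

\subsection{Flows and cycles}

\begin{definition}
A \emph{Leontief system} consists of a finite set $R$, pairwise disjoint subsets $S_1,\dots,S_n\subset R$, and a homomorphism $\pa:\Z^R\to\Z^n$ such that the standard basis vectors $e_v$ satisfy
\[
(\pa e_v)_i=1\quad\text{if } v\in S_i,\qquad (\pa e_v)_i\le 0\quad\text{if } v\notin S_i .
\]
We allow $n=0$, and we also write $\pa$ for the real linear extension. The indices $1,\dots,n$ are called \emph{nodes}. An element $v\in R$ \emph{feeds} the node $i$ if $(\pa e_v)_i<0$, and it is \emph{free} if it lies in no $S_i$.

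A \emph{flow} is a vector $u\in\N^R$ with $\pa u\ge0$. It is a \emph{circulation} if $\pa u=0$.
\end{definition}

One can picture $v\in S_i$ as a rule that takes one token from the node $i$ and puts some tokens on other nodes.

\begin{definition}
A \emph{cycle} is a subset $Z\subset R$ of one of the following two kinds.
\begin{itemize}
\item $Z=\{v\}$ with $v$ free.
\item $Z=\{v_1,\dots,v_k\}$ with $k\ge2$, where $v_j\in S_{i_j}$ for distinct nodes $i_1,\dots,i_k$, and $v_j$ feeds $i_{j+1}$ for every $j$ modulo $k$.
\end{itemize}
A vector in $\R^R_{\ge0}$ is \emph{acyclic} if its support contains no cycle.
\end{definition}

For a cycle $Z$, put $e_Z=\sum_{v\in Z}e_v$. Then $\pa e_Z\le0$, because the only positive contribution at $i_j$ is the $1$ from $v_j$, and $v_{j-1}$ contributes at most $-1$ there.

\begin{lemma}\label{l:basic}
The following hold in any Leontief system.
\begin{enumerate}
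\item If $u\in\N^R$ and $b\in\N^n$ satisfy $\pa u\ge b$, then there is $f\in\N^R$ with $f\le u$ and $\pa f=b$.
\item A nonzero vector $q\in\R^R_{\ge0}$ with $\pa q=0$ is not acyclic.
\item If a flow $u$ is not acyclic, then there is a nonzero circulation $r\le u$.
\item In (1), the vector $f$ can be chosen acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the $f\in\N^R$ with $f\le u$ and $\pa f\le b$, which include $f=0$, choose a maximal one. Suppose $(\pa f)_i<b_i$. Then $(\pa(u-f))_i>0$, so $u_v>f_v$ for some $v\in S_i$. Adding $e_v$ to $f$ raises $(\pa f)_i$ by $1$ and raises no other coordinate of $\pa f$. This contradicts maximality.

(2) We may assume that $\supp q$ contains no free element. Then it meets some $S_i$. Whenever it meets $S_i$, the equation $(\pa q)_i=0$ shows that $i$ is fed by an element of $\supp q$, which lies in some $S_j$ with $j\ne i$. Pass from $i$ to $j$ and continue. The first repetition of a node gives a cycle.

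(3) Let $Z\subset\supp u$ be a cycle. Then $\pa(u-e_Z)\ge-\pa e_Z\ge0$. By (1) there is $g\le u-e_Z$ in $\N^R$ with $\pa g=-\pa e_Z$. Take $r=e_Z+g$.

(4) Choose a minimal $f$ as in (1). By (3) it is acyclic, since otherwise we could subtract a nonzero circulation from it.
\end{proof}

\subsection{Shrinking a flow}

Let $s$ be a flow. A node $i$ is \emph{used} by $s$ if $S_i$ meets $\supp s$, and it is \emph{marked} if $(\pa s)_i>0$. Marked nodes are used. A \emph{path in $s$} of length $k\ge0$ is a sequence
\[
i_0\xrightarrow{\,w_1\,}i_1\xrightarrow{\,w_2\,}\cdots\xrightarrow{\,w_k\,}i_k
\]
in which $w_j\in S_{i_{j-1}}\cap\supp s$ and $w_j$ feeds $i_j$. It is \emph{closed} if $k>0$ and $i_k=i_0$.

\begin{definition}
A flow $s$ is \emph{rooted} if its support contains no free element, and every used node is the end of a path in $s$ that starts at a marked node.
\end{definition}

The next lemma is the inductive step in Esparza's criterion \cite{Es}. We include a proof.

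\begin{lemma}\label{l:shrink}
If $s$ is a nonzero rooted flow, then there is $v\in\supp s$ such that $s-e_v$ is a rooted flow.
\end{lemma}

\begin{proof}
Some node is used, so some node $i$ is marked. If $s$ has a closed path starting at $i$, choose a shortest one, and let $v$ be the element on its first arrow. Otherwise let $v$ be any element of $S_i\cap\supp s$. Put $s'=s-e_v$.

Since $i$ is marked, $s'$ is a flow. Every marked node of $s$ other than $i$ is marked in $s'$, and so is every node fed by $v$. Let $U$ be the set of ends of paths in $s'$ that start at marked nodes of $s'$. We must show that every node used by $s'$ lies in $U$.

We first treat the node $i$, assuming that it is used by $s'$. If it is marked in $s'$, there is nothing to prove. If $s$ has a closed path starting at $i$, delete the first arrow from the chosen shortest one. What remains starts at a node fed by $v$ and reaches $i$ only at its end. It therefore avoids $v$, and $i\in U$.

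In the remaining case $(\pa s')_i=0$, and there is no closed path starting at $i$. As $i$ is used by $s'$, some $w\in\supp s'$ feeds $i$, say $w\in S_l$. Since $s$ is rooted, there is a path in $s$ from a marked node to $l$, and we extend it by $w$ to $i$. The extended path meets $i$ only at its end, for otherwise it would contain a closed path starting at $i$. So it avoids $v$, and its first node is still marked in $s'$. Again $i\in U$.

Now let $j\ne i$ be used by $s'$, and take a path in $s$ from a marked node to $j$. If it does not meet $i$, it shows directly that $j\in U$. Otherwise let $w\in S_i$ be the element on the arrow by which it leaves $i$ for the last time. The later arrows avoid $v$. If $w=v$, then the node following this arrow is marked in $s'$, so $j\in U$. If $w\ne v$, then $w\in\supp s'$. Hence $i$ is used by $s'$, so $i\in U$ by the above, and again $j\in U$.
\end{proof}

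\begin{proposition}\label{p:feedback}
Let $u$ be a flow that is not acyclic, and suppose $(\pa u)_i\ge1$ for every node $i$. Then there are a circulation $r\le u$ and an element $v\in R$ such that $r_v=1$ and $r-e_v$ is acyclic.
\end{proposition}

\begin{proof}
Suppose first that $\supp u$ contains a free element $v$. Then $\pa(u-e_v)\ge-\pa e_v\ge0$. Lemma \ref{l:basic}(4) gives an acyclic $g\le u-e_v$ with $\pa g=-\pa e_v$. Since $\{v\}$ is a cycle, $g_v=0$. So $r=g+e_v$ has the required properties.

If there is no free element in $\supp u$, then $u$ is rooted, because every node is marked. By Lemma \ref{l:shrink} there are flows
\[
u=s_0\ge s_1\ge\dots\ge s_m=0,
\]
each obtained from the previous one by subtracting a basis vector. Let $s_j$ be the last of them that is not acyclic, and write $s_j=s_{j+1}+e_v$. The two supports differ, so $(s_j)_v=1$.

By Lemma \ref{l:basic}(3) there is a nonzero circulation $r\le s_j$. By Lemma \ref{l:basic}(2) it is not acyclic, so $r\not\le s_{j+1}$. Hence $r_v=1$, and $r-e_v\le s_{j+1}$ is acyclic.
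\end{proof}

\section{Toric Geometry}

From now on $X$ is a smooth projective toric variety of positive dimension, with fan $\Sigma$. Let $R$ be the set of primitive ray generators, and let $D_v$ be the invariant divisor of $v\in R$. Our general reference is \cite{CLS}.

\subsection{Sections and polytopes}

For $u\in\R^R$, let $[u]\in\Pic(X)_\R$ be the class of $\sum_vu_vD_v$. The group $\Pic(X)$ is free abelian, and the map $\Z^R\to\Pic(X)$ is onto. The space $H^0(X,L)$ has a basis of Cox monomials $x^u$ with $u\in\N^R$ and $[u]=L$, and sections multiply as monomials do \cite[Proposition 5.3.7]{CLS}. Thus \eqref{eq:mult} is surjective if and only if
\begin{equation}\label{eq:goal}
\text{for every $u\in\N^R$ with $[u]=A+B$ there is $s\in\N^R$ with $s\le u$ and $[s]=B$.}
\end{equation}

We realize the polytope of $L\in\Pic(X)$ as
\[
P_L=\{u\in\R^R_{\ge0}\mid [u]=L\}.
\]
For each maximal cone $\sigma\in\Sigma$ there is a unique vector $u_\sigma(L)\in\R^R$ of class $L$ that vanishes on the rays of $\sigma$. It depends linearly on $L$, and it is integral because $X$ is smooth. By \cite[Theorems 6.1.7 and 6.3.12]{CLS}, the class $L$ is nef if and only if $u_\sigma(L)\ge0$ for all $\sigma$, and in that case
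\begin{equation}\label{eq:conv}
P_L=\conv\{u_\sigma(L)\mid\sigma\in\Sigma\text{ maximal}\}.
\end{equation}
Linearity and \eqref{eq:conv} give
\begin{equation}\label{eq:mink}
P_{L+L'}=P_L+P_{L'}\qquad\text{for nef $L$ and $L'$.}
\end{equation}

\subsection{Extremal classes and split faces}

Let $S\subset R$ be a primitive collection. The vector $\sum_{v\in S}v$ lies in the relative interior of a unique cone of $\Sigma$. Writing it in terms of the generators of that cone gives the \emph{primitive relation}
\[
\sum_{v\in S}v=\sum_{w\in T}a_ww,\qquad a_w\in\Z_{>0}.
\]
The sets $S$ and $T$ are disjoint \cite[Proposition 3.1]{Ba}. The relation defines a curve class $C$ with $D_v\cdot C=1$ for $v\in S$, with $D_w\cdot C=-a_w$ for $w\in T$, and with all other intersection numbers zero. These classes generate $\NE(X)$ \cite[Theorem 2.15]{Ba}. We use only the following consequence.

\begin{proposition}[Batyrev]\label{p:extremal}
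Every extremal ray of $\NE(X)$ has a generator $C$, called its \emph{extremal class}, such that each $D_v\cdot C$ is an integer at most $1$, and
\[
S(C)=\{v\in R\mid D_v\cdot C=1\}
\]
is a primitive collection.
\end{proposition}

\begin{definition}
Let $F$ be a face of $\NE(X)$, with extremal classes $C_1,\dots,C_n$. It is \emph{split} if the sets $S_i=S(C_i)$ are pairwise disjoint. For such a face we put
\[
\pa L=(L\cdot C_1,\dots,L\cdot C_n),\qquad \pa u=\pa[u],
\]
for $L\in\Pic(X)$ and $u\in\R^R$.
\end{definition}

By Proposition \ref{p:extremal}, a split face makes $(R,S_1,\dots,S_n,\pa)$ a Leontief system.

\subsection{Toric bundles}

By a \emph{toric bundle} $X\to Z$ with fibre $Y$ we mean a toric morphism for which $\Sigma$ is split by the fans of $Y$ and $Z$, in the sense of \cite[\S3.3]{CLS}. Then $R=R_Y\sqcup R_Z$, and a subset of $R$ spans a cone exactly when its two parts span cones in the fans of $Y$ and $Z$. The divisors indexed by $R_Z$ are pulled back from $Z$. Those indexed by $R_Y$ restrict to the invariant divisors of the fibre over the identity. There is an exact sequence
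\[
0\to\Pic(Z)\to\Pic(X)\to\Pic(Y)\to0 .
\]
When $Y$ is a projective space, the next statement is due to Ikeda \cite{Ik}.

\begin{proposition}\label{p:bundle}
If $Y$ and $Z$ have the Oda property, then so does $X$.
\end{proposition}

\begin{proof}
Let $L$ be nef on $X$. For $y\in P_{L|_Y}\subset\R^{R_Y}$, extended by zero to $R$, the class $L_y=L-[y]$ lies in $\Pic(Z)_\R$ and is an affine function of $y$.

Each maximal cone $\tau$ of the fan of $Y$ gives an invariant section $Z_\tau\cong Z$ of the bundle. The vector $y=u_\tau(L|_Y)$ is supported on rays of $R_Y$ outside $\tau$, and their divisors miss $Z_\tau$. For this $y$ we therefore have $L_y=L|_{Z_\tau}$. By \eqref{eq:conv} and convexity, $L_y$ is nef on $Z$ for every $y\in P_{L|_Y}$, and it is ample if $L$ is ample.

Now let $A$ be ample, let $B$ be nef, and let $u=(u_Y,u_Z)\in\N^R$ have class $A+B$. The Oda property of $Y$ gives $u_Y=y+y'$ with integral points $y\in P_{A|_Y}$ and $y'\in P_{B|_Y}$. Then $u_Z$ has class $A_y+B_{y'}$ on $Z$, where $A_y$ is ample and $B_{y'}$ is nef. The Oda property of $Z$ gives $z'\le u_Z$ in $\N^{R_Z}$ of class $B_{y'}$. The vector $s=(y',z')$ satisfies \eqref{eq:goal}.
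\end{proof}

\section{Proof of the Main Theorem}

Fix a split facet $F$ of $\NE(X)$, together with its Leontief system. Since $F$ has codimension one, the kernel of $\pa:\Pic(X)\to\Z^n$ is infinite cyclic. It contains a nonzero nef class, because $F$ is a face. So the kernel is $\Z H$ for a unique nef class $H\neq0$.

Two lemmas compare cycles in a flow with multiples of $H$ in its class.

\begin{lemma}\label{l:excess}
Let $L$ be nef and let $j\ge1$ be an integer. Then no $u\in\N^R$ of class $L+jH$ is acyclic.
\end{lemma}

\begin{proof}
By \eqref{eq:mink} we can write $u=p+q$ with real vectors $p\in P_L$ and $q\in P_{jH}$. Then $q\neq0$ and $\pa q=0$. By Lemma \ref{l:basic}(2) the support of $q$ contains a cycle, and $\supp q\subset\supp u$.
\end{proof}

\begin{lemma}\label{l:degree}
Let $r$ be a circulation, and suppose that $r_v=1$ and $r-e_v$ is acyclic for some $v\in R$. Then $[r]=H$.
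\end{lemma}

\begin{proof}
Since $\pa r=0$, we have $[r]=kH$ for an integer $k$. Both $[r]$ and $H$ are classes of nonzero effective divisors, so both have positive degree with respect to an ample class. Thus $k\ge1$.

The point $r/k$ lies in $P_H$. By \eqref{eq:conv} it is a convex combination $\sum_j\lambda_jq_j$ of integral points $q_j\in P_H$, with all $\lambda_j>0$. Each $q_j$ is a nonzero circulation with $\supp q_j\subset\supp r$. By Lemma \ref{l:basic}(2) its support contains a cycle, and every cycle in $\supp r$ contains $v$. Hence $(q_j)_v\ge1$ for all $j$, and
\[
\frac1k=\frac{r_v}{k}=\sum_j\lambda_j(q_j)_v\ge1 .
\]
So $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We verify \eqref{eq:goal}. Let $u\in\N^R$ have class $A+B$. As $A$ and $B$ are nef, $\pa u\ge\pa B\ge0$. By Lemma \ref{l:basic}(4) there is an acyclic $f\le u$ in $\N^R$ with $\pa f=\pa B$. Therefore
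\[
[f]=B-tH
\]
for some integer $t$. Lemma \ref{l:excess}, applied with $L=B$, shows that $t\ge0$.

Put $w_0=u-f$, which has class $A+tH$. Suppose that $0\le j<t$ and that we have constructed $w_j\in\N^R$ of class $A+(t-j)H$. By Lemma \ref{l:excess} it is not acyclic. Moreover $\pa w_j=\pa A$, and every coordinate of this vector is at least $1$, because $A$ is positive on $F\setminus\{0\}$. By Proposition \ref{p:feedback} and Lemma \ref{l:degree}, there is a circulation $r_{j+1}\le w_j$ of class $H$. Put $w_{j+1}=w_j-r_{j+1}$.

After $t$ steps we reach the decomposition \eqref{eq:dec}, with $a=w_t$. The vector $s=f+r_1+\dots+r_t$ satisfies $s\le u$ and $[s]=B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tower}]
Every fibre has the Oda property, by Theorem \ref{t:known} or Theorem \ref{t:main}. Apply Proposition \ref{p:bundle} at each stage of the tower.
\end{proof}

\begin{example}[Small Picard number]\label{ex:small}
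If all primitive collections are pairwise disjoint, then every facet of $\NE(X)$ is split. The same holds if the Picard number is at most two, since a facet then has at most one extremal ray.

The remaining varieties of Picard number three are described in \cite[Theorems 5.7 and 6.6]{Ba}. The rays fall into five nonempty blocks $R_0,\dots,R_4$, and the primitive collections are the sets $R_i\cup R_{i+1}$, with indices modulo $5$. Let $s_i$ be the sum of the vectors in $R_i$. The primitive relations have the form
\begin{gather*}
C_0:\ s_0+s_1=\gamma+s_3,\qquad C_1:\ s_1+s_2=s_4,\qquad C_2:\ s_2+s_3=0,\\
C_3:\ s_3+s_4=s_1,\qquad C_4:\ s_4+s_0=\gamma,
\end{gather*}
where $\gamma$ is a nonnegative combination of vectors in $R_2\cup R_3$. We have $C_2=C_1+C_3$ and $C_4=C_0+C_3$. So $\NE(X)$ is the simplicial cone generated by $C_0$, $C_1$ and $C_3$, and the facet generated by $C_1$ and $C_3$ is split.
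\end{example}

\begin{example}[Arbitrary Picard number]\label{ex:graph}
Let $\Gamma$ be a strongly connected directed graph without loops on the nodes $1,\dots,n$, where $n\ge2$ and parallel arcs are allowed. Suppose that $W$ is a set of arcs meeting every directed cycle in exactly one arc. For instance, $\Gamma$ can be an acyclic graph with a unique source and a unique sink, together with one return arc, which forms $W$.

At every node add one or more \emph{exits}, that is, arcs to a common new node $\infty$. Give each exit $y$ an arbitrary integer cost $c_y$. Let $R$ consist of the arcs of $\Gamma$, the exits, and one more element $z$. For $u\in\R^R$, let $(\pa u)_i$ be the outflow minus the inflow at the node $i$, and put
\[
c(u)=u_z+\sum_{w\in W}u_w+\sum_{y\text{ exit}}c_yu_y .
\]
Fix $b\in\Z_{>0}^n$ and a large integer $\beta$, and consider
\[
P^\circ=\{u\in\R^R_{\ge0}\mid \pa u=b\},\qquad P=P^\circ\cap\{c=\beta\}.
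\]

We check that $P$ is a smooth polytope. The vertices of the network polyhedron $P^\circ$ are supported on the spanning trees directed towards $\infty$. At each vertex, the coordinates outside the tree form a system of affine lattice coordinates. An unbounded edge of $P^\circ$ has direction $e_z$, or $e_Z$ for a directed cycle $Z$ of $\Gamma$, and $c$ equals $1$ on each of these directions. So $P$ is bounded. Once $\beta$ exceeds the values of $c$ at all vertices of $P^\circ$, the vertices of $P$ are lattice points in the interiors of the unbounded edges. At each of them, the vanishing coordinates together with $c$ form a system of affine lattice coordinates on $\{\pa u=b\}$. Hence $P$ is smooth.

Every coordinate vanishes at some vertex of $P$. So the toric variety $X$ of $P$ has one ray for each element of $R$, and $(\pa,c)$ identifies $\Pic(X)$ with $\Z^{n+1}$. The nefness criterion preceding \eqref{eq:conv} shows that $H=(0,1)$ is nef, and that $(b',\beta')$ is nef whenever $b'\ge0$ and $\beta'$ is large. Conversely, a nef class $(b',\beta')$ has $b'\ge0$, as one sees at a vertex supported on $z$ and one exit at each node. Thus the nef cone projects onto $\R^n_{\ge0}$. It follows that $\NE(X)\cap H^\perp$ is a facet whose extremal classes are the $n$ coordinates of $\pa$. The set $S_i$ consists of the arcs and exits leaving $i$. So this facet is split, and $X$ has the Oda property.

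The variety $X$ is not a toric bundle with base and fibre of positive dimension. In such a bundle, each primitive collection lies in $R_Y$ or in $R_Z$. Here the sets $S_i$ are primitive collections, and they cover $R\setminus\{z\}$. The set of all exits is also a primitive collection, because $\Gamma$ is strongly connected, and it meets every $S_i$. Finally, $\{z\}$ and $W$ each span a cone while their union does not, so some primitive collection contains both $z$ and an arc of $\Gamma$. No nontrivial partition of $R$ respects all these collections.

Suppose in addition that two exits at the same node have costs differing by $\delta\ge2$. Their classes, together with the class of one exit at each other node, generate a subgroup of index $\delta$ in $\Pic(X)$. By Gale duality, the remaining ray generators have determinant $\pm\delta$. So the ray generators of $X$ do not form a unimodular configuration.
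\end{example}

\end{document}
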